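\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\BAR}{Bar}

\numberwithin{equation}{section}
\renewcommand{\thepart}{\Roman{part}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
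\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Homotopy and primitive homology of knot spaces]{Homotopy and primitive homology in the Sinha spectral sequences over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 57R40; Secondary: 55R80, 16T05}
\keywords{knot spaces, embedding calculus, Bousfield-Kan spectral sequence, Dynkin operator}

\begin{abstract}
Lambrechts and Turchin identified, over $\Q$, the $\calE^2$-term of Sinha's homotopy spectral sequence for long knots with the primitives of the homology $E^2$-term. Taking the homotopy groups of configuration spaces modulo torsion, we construct a comparison map over any ring, and show that in complexity $i$ its kernel and cokernel are killed by $i$. So the isomorphism holds over $\Z[1/i]$. In odd ambient dimension it fails at every prime dividing $i$. The comparison extends to string links of any dimension.
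\end{abstract}

\maketitle

\sloppy

\section{Introduction}\label{s1}

Let $\overline{Emb}$ be the space of long knots $\R\hookrightarrow\R^d$ modulo immersions. The cosimplicial model of D.~Sinha~\cite{Sinha} gives a homology spectral sequence $E^r$ and a homotopy spectral sequence $\calE^r$ for this space. For $d\geq4$ both collapse rationally at the second term~\cite{LTV,ALTV}. P.~Lambrechts and V.~Turchin~\cite{LT} proved algebraically that
\begin{equation}\label{eq11}
\calE^2\cong\Prim(E^2)\qquad\text{over }\Q .
\end{equation}
Their graph-complex description of the homotopy was later extended to high dimensional long knots and string links~\cite{AT,ST,FTW}. For chord diagrams on classical string links an analogue of~\eqref{eq11} was proved by B.~Dular~\cite{Dular}. All these results are rational.

Other coefficients matter because of the relation with finite type invariants over $\Z$, see~\cite{BCKS,Kos,BH}, but much less is known about them. On the lower line, for odd $d$, J.~Conant~\cite{Conant} and Budney, Conant, Koytcheff and Sinha~\cite{BCKS} identified the integral $\calE^2$ with the group of indecomposable chord diagrams. Turchin~\cite{T-one} showed that $E^2$ is a polynomial bialgebra over every field. To our knowledge, off the lower line its generators have not been related to $\calE^2$ in positive characteristic. Both terms split by a grading $i$ called {\it complexity}. The proof in~\cite{LT} takes coinvariants of the symmetric groups $\Sigma_r$ for all $r\leq i$, so it does not reach the primes $p\leq i$. One cannot argue through collapse either: the Milnor-Moore theorem is false mod $p$, and for $d=3$ the mod~$2$ homology spectral sequence has a non-trivial higher differential~\cite{MS}.

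In Part~I we show that the only denominator needed in~\eqref{eq11} is the complexity itself. For any commutative ring $R$ we construct a map
$$
h\colon\calE^2(R)_i\longrightarrow\Prim E^2(R)_i
$$
{\it whose kernel and cokernel are killed by $i$} (Theorem~\ref{t32}). Here $\calE^2(R)$ is formed from the homotopy groups of configuration spaces modulo torsion. For instance, \eqref{eq11} holds over $\F_2$ in every odd complexity, in all degrees. The theorem also covers string links and their high dimensional analogues. The idea is to factor the Dynkin operator of the homology complex, up to homotopy, through the homotopy complex.

Part~II deals with the complexities divisible by the characteristic. We compute $E^2$ from $\calE^2$ in a band along the lower line, with no condition on $i$. It follows that the set of primes in Part~I is exact: for odd $d$ and a field $k$, the isomorphism~\eqref{eq11} holds in complexity $i$ if and only if $i\neq0$ in $k$. The statements are in Section~\ref{s7}.

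\part{The isomorphism over $\Z[1/i]$}

\section{Cosimplicial models for long knots and string links}\label{s2}

Fix $d\geq3$. For a finite set $I$, let $C(I)$ be the space of configurations of points in $\R^d$ labeled by $I$. A pointed map $f\colon I_+\to J_+$ gives a map $C(J)\to C(I)$, well defined up to homotopy: the point $b$ is replaced by a small cluster labeled by $f^{-1}(b)$, and the points sent to the base point are put far away. The spaces $C(I)$ are simply connected. So their homology, homotopy and loop space homology are contravariant functors of $I_+$.

Let $Y$ be a pointed simplicial set, finite in each degree, and let
$$
X=S^1\wedge Y,\qquad S^1=\Delta^1/\partial\Delta^1 .
$$
The $n$-simplices of $X$ other than the base point form the set $I_n=\{1,\ldots,n\}\times(Y_n\setminus *)$. Put $C^n=C(I_n)$. The homology and homotopy groups of $C^\bullet$ are cosimplicial abelian groups.

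The main case is $X=S^1$, where they are the homology and homotopy of Sinha's model: the inner cofaces double a point, the two outer ones add a point, and the codegeneracies forget a point. If $X$ is a wedge of spheres $S^{m_a}$ and $d>2\max m_a+1$, the complexes below compute over $\Q$ the homology and homotopy of the space of string links $\coprod\R^{m_a}\hookrightarrow\R^d$ modulo immersions~\cite{AT,ST}. In Part~I the set $Y$ is arbitrary.

For a cosimplicial chain complex $M^\bullet$ we write $\Tot M=\bigoplus_n s^{-n}NM^n$, where $NM^n$ is the intersection of the kernels of the codegeneracies and $s$ is the suspension. The differential is the inner one plus the alternating sum $\delta$ of the cofaces. Signs always follow the Koszul rule. Define complexes of free abelian groups
$$
\calB=\Tot H_*(C^\bullet;\Z),\qquad \calL=\Tot\bigl(\pi_*(C^\bullet)/\mathrm{torsion}\bigr).
$$
For a commutative ring $R$ put
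$$
E^2(R)=H(\calB\otimes R),\qquad \calE^2(R)=H(\calL\otimes R).
$$
The dual complexes $\calA=\calB^\vee$ and $\calL^\vee$ similarly give $E_2(R)$ and $\calE_2(R)$. For $X=S^1$ and $R=\Q$ these are the four terms studied in~\cite{LT}.

The homology of $C^n$ is free, so for $X=S^1$ the module $E^2(R)$ is the actual second term of the homology spectral sequence. In $\calL$ we have discarded the torsion of the homotopy groups of spheres, which has no counterpart in $H_*(C^n)$. The torsion created by $\delta$ is kept.

\section{Explicit description of $H^*(C^n)$ and of $\pi_*(C^n)$ over $\Z$}\label{s3}

In this section $I=\{1,\ldots,n\}$, and we often omit it from the notation. The ring $A=H^*(C(I);\Z)$ is graded commutative, with generators $a_{bc}=(-1)^da_{cb}$ of degree $d-1$ and relations
$$
a_{bc}^2=0,\qquad a_{bc}a_{ce}+a_{ce}a_{eb}+a_{eb}a_{bc}=0 .
$$
It has the basis~\cite{CLM}
\begin{equation}\label{eq31}
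a_{b_1c_1}\cdots a_{b_ic_i},\qquad b_t<c_t,\quad c_1<\ldots<c_i .
\end{equation}
We denote the dual coalgebra $H_*(C(I);\Z)$ by $B$.

By~\cite{CG}, the Hopf algebra $U=H_*(\Omega C(I);\Z)$ is generated by primitive elements $\alpha_{bc}=(-1)^d\alpha_{cb}$ of degree $d-2$, subject to the relations
\begin{equation}\label{eq32}
[\alpha_{bc},\alpha_{ef}]=0,\qquad[\alpha_{bc},\alpha_{be}+\alpha_{ce}]=0\qquad(b,c,e,f\text{ distinct}).
\end{equation}
It is the quadratic dual of $A$. Moreover multiplication is an additive isomorphism
\begin{equation}\label{eq33}
U_{(2)}\otimes\ldots\otimes U_{(n)}\cong U,
\end{equation}
where $U_{(c)}$ is the free associative ring on $\alpha_{1c},\ldots,\alpha_{c-1,c}$. A pointed map $f$ sends $\alpha_{bc}$ to the sum of the $\alpha_{b'c'}$ with $f(b')=b$, $f(c')=c$.

The {\it complexity} of a monomial in $A$ or $U$ is its number of factors. It is additive on tensor products, and all our maps and homotopies preserve it. We write $M_i$ for the part of $M$ of complexity $i$, and $D$ for the operator that multiplies $M_i$ by $i$. Duals are taken separately in each degree and complexity.

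Let $P\subset U$ be the group of primitive elements, and let $L\subset P$ be the image of the Hurewicz map of $\Omega C(I)$. It contains the $\alpha_{bc}$ and is closed under commutators. The Hurewicz map is rationally injective~\cite{MM} and $U$ is torsion free, so
$$
sL=\pi_*(C(I))/\mathrm{torsion},\qquad\calL=\Tot sL^\bullet .
$$

For a Lyndon word $\ell$ in one of the alphabets $\alpha_{1c}<\ldots<\alpha_{c-1,c}$, let $b_\ell\in L$ be its standard bracketing by graded commutators. Let $\Lambda$ consist of all the $b_\ell$, together with the squares of those of odd degree.

\begin{lemma}\label{l31}
The set $\Lambda$ is a basis of $P$. For a suitable order on $\Lambda$, the ordered monomials in which no element of odd degree is repeated form a basis of $U$. Moreover
$$
2P\subset L,\qquad D(P)\subset L,\qquad [P,L]\subset L .
$$
\end{lemma}

\begin{proof}
Every word is uniquely a non-increasing product $\ell_1\cdots\ell_k$ of Lyndon words, and $b_{\ell_1}\cdots b_{\ell_k}$ is this word plus a combination of larger words~\cite[Chapter~5]{Reut}. The signs in the commutators play no role in this. So these products form a basis of $U_{(c)}$. For $b=b_\ell$ of odd degree write $b^{2t}=(b^2)^t$ and $b^{2t+1}=(b^2)^tb$. With~\eqref{eq33} this gives the basis of $U$.

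The elements of $\Lambda$ are primitive and independent. They span $P\otimes\Q$, since otherwise the Poincar\'e-Birkhoff-Witt theorem for $U\otimes\Q$ would give more independent monomials. As $\Lambda$ is part of a basis of $U$, it spans $P$ over $\Z$. The three inclusions now follow from
$$
2b^2=[b,b],\qquad D(b^2)=[b,Db],\qquad[b^2,y]=[b,[b,y]]. \qedhere
$$
\end{proof}

The complex $\calB$ is a cocommutative $dg$-Hopf algebra, see Section~\ref{ss52}. For $X=S^1$ its dual $\calA$ is the usual complex of forests on a line, with the shuffle product and the deconcatenation coproduct~\cite{T-OS,LT}. Let $\bar\calB$ and $\bar\calA$ be the parts of positive complexity. We define $\Prim E^2(R)$ as the kernel of the reduced coproduct
$$
H(\bar\calB\otimes R)\to H(\bar\calB\otimes\bar\calB\otimes R),
$$
and the indecomposables $QE_2(R)$ as the cokernel of the product $H(\bar\calA\otimes\bar\calA\otimes R)\to H(\bar\calA\otimes R)$. Over a field these are the usual notions. We can now state the main theorem.

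\begin{theorem}\label{t32}
Let $R$ be a commutative ring and $i\geq1$. There are maps
$$
h\colon\calE^2(R)_i\to E^2(R)_i,\qquad\rho\colon E^2(R)_i\to\calE^2(R)_i,
$$
natural in $R$ and preserving the total degree, with the following properties.

(i) The image of $h$ consists of primitives, $\rho h=i\cdot\id$, and $h\rho(z)=iz$ for every primitive $z$. Hence $i$ kills the kernel and the cokernel of
$$
h\colon\calE^2(R)_i\to\Prim E^2(R)_i .
$$

(ii) Dually, there is a map $h^\vee\colon QE_2(R)_i\to\calE_2(R)_i$ whose kernel and cokernel are killed by $i$.

(iii) If $i$ is invertible in $R$, both maps are isomorphisms, $\calE^2(R)_i$ is a direct summand of $E^2(R)_i$, and $\calE_2(R)_i$ is the cohomology of $(\bar\calA/\bar\calA^2)_i\otimes R$.
\end{theorem}

Taking $R=\Z_{(p)}$, we see that in the complexities prime to $p$ all the $p$-torsion of $\calE^2(\Z)$ splits off from $E^2(\Z)$. The theorem is proved in Section~\ref{s6}.

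\section{Correspondence of bigradings}\label{s4}

An element of $\calB_i$ of cosimplicial degree $j$ has total degree $(d-1)i-j$. An element of $\calL_i$ of cosimplicial degree $j'$ has total degree $(d-2)i+1-j'$. So $h$ maps
$$
\calE^2_{-j',\,(d-2)i+1}\longrightarrow E^2_{-j,\,(d-1)i},\qquad j'=j-i+1,
$$
which is the correspondence found over $\Q$ in~\cite{LT}.

For $X=S^1$ we define the {\it height} of an element of complexity $i$ as its total degree minus $(d-3)i$. It equals $2i-j$ in $\calB$ and $i+1-j'$ in $\calL$. It is non-negative and additive, and the differential lowers it by one. The part of height zero is the {\it lower line}. For odd $d$ the lower line of $E^2$ is the bialgebra of chord diagrams modulo the four-term relations~\cite{T-OS}.

\section{Notation and preliminaries}\label{s5}

\subsection{The complex $K$}\label{ss51}
Let $\BAR U=\bigoplus_{r\geq0}(s\bar U)^{\otimes r}$ be the bar construction on the augmentation ideal $\bar U$ of $U$. It has the deconcatenation coproduct $\Delta$. Its differential $\partial$ is the coderivation with $\partial(su\otimes sv)=(-1)^{|u|}s(uv)$. Consider the symmetric tensors
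$$
K=\bigoplus_{r\geq0}\bigl((sP)^{\otimes r}\bigr)^{\Sigma_r}\subset\BAR U .
$$
We call $r$ the {\it length}. The group $K$ is closed under $\Delta$ and under the shuffle product, and these make it a commutative and cocommutative graded bialgebra.

Put $\frg=P\otimes\Q$. Then $K\otimes\Q$ is the Chevalley-Eilenberg complex $CE(\frg)$, embedded as usual in $\BAR U\otimes\Q$. Since $P$ is a direct summand of $U$, we have $K=CE(\frg)\cap\BAR U$. So $K$ is a subcomplex. The differential is not a derivation of the product. Rather, if $\pr\colon K\to sP$ is the projection to length one, $c\in K$ and $y\in P$, then
\begin{equation}\label{eq51}
\partial(c\cdot sy)=\partial c\cdot sy+\sum(-1)^{|c'|+|u|}\,c'\cdot s[u,y],
\quad\text{where }(1\otimes\pr)\Delta c=\sum c'\otimes su .
\end{equation}

The iterated diagonal embeds $B_r$ in $B_1^{\otimes r}=(sU_1)^{\otimes r}$, naturally in $I_+$. By quadratic duality the image is the group of $\partial$-cycles in $(sU_1)^{\otimes r}$. It consists of symmetric tensors because $A$ is commutative. So $B$ is a $dg$-subcoalgebra of $K$ with zero differential. The next lemma is the integral form of a standard fact.

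\begin{lemma}\label{l51}
The inclusion $B\subset K$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
We show that the inclusions of $B$ and of $K$ in $\BAR U$ are both quasi-isomorphisms.

The basis~\eqref{eq31} is a Poincar\'e-Birkhoff-Witt basis in the sense of~\cite{Priddy}. So for every field $k$ the algebra $A\otimes k$ is Koszul, and so is its quadratic dual $U\otimes k$. This means that $B\otimes k\to\BAR U\otimes k$ is a quasi-isomorphism. In each complexity both complexes are free of finite rank, so the same is true over $\Z$.

Now filter $U$ by the subgroups $(\Z+P)^r$, give $\BAR U$ the tensor product filtration, and filter $K$ by length. These filtrations are finite in each complexity. The group $P$ is closed under commutators and under squares of odd elements. By Lemma~\ref{l31}, $\mathrm{gr}\,U$ is therefore the tensor product of the polynomial rings on the even elements $x\in\Lambda$ and the exterior rings on the odd elements $y\in\Lambda$. The bar construction of $\Z[x]$ has homology with basis $1,sx$. That of $\Z[y]/(y^2)$ has zero differential and basis $(sy)^{\otimes t}$, $t\geq0$. By the K\"unneth theorem for bar constructions~\cite{EM}, the shuffle products of these cycles form a basis of $H(\BAR\mathrm{gr}\,U)$. They also form a basis of $\mathrm{gr}\,K$, whose differential is zero. So $K\to\BAR U$ is a quasi-isomorphism.
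\end{proof}

\subsection{Totalization}\label{ss52}
For cosimplicial complexes $M$, $M'$ one has the Alexander-Whitney map and the dual of the Eilenberg-MacLane shuffle map:
$$
\Tot M\otimes\Tot M'\xrightarrow{\;AW\;}\Tot(M\otimes M')\xrightarrow{\;EM\;}\Tot M\otimes\Tot M' .
$$
For $x\in NM^m$, $y\in NM'^{\,n}$ we have $AW(x\otimes y)=\pm Fx\otimes Gy$, where $F$ and $G$ are induced by the front face $[m]\to[m+n]$ and the back face $[n]\to[m+n]$. Both maps are natural, associative and unital homotopy equivalences, $EM\circ AW=\id$, and $EM$ commutes with permutations of factors~\cite{EM}. They also satisfy the interchange law~\cite[Chapter~5]{AM}
\begin{equation}\label{eq52}
EM\circ\Tot(1\otimes\tau\otimes1)\circ AW=(AW\otimes AW)\circ(1\otimes\tau\otimes1)\circ(EM\otimes EM),
\end{equation}
where $\tau$ is the transposition and both sides are maps
$$
\Tot(M_1\otimes M_2)\otimes\Tot(M_3\otimes M_4)\to\Tot(M_1\otimes M_3)\otimes\Tot(M_2\otimes M_4).
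$$

The assumption that $X$ is a suspension is used only through the following observation.

\begin{lemma}\label{l52}
The subrings $F(U^m)$ and $G(U^n)$ of $U^{m+n}$ commute in the graded sense.
\end{lemma}

\begin{proof}
The front face $X_{m+n}\to X_m$ sends $(a,y)$ to the base point if $a>m$. The back face $X_{m+n}\to X_n$ does so if $a\leq m$. So the two subrings involve disjoint sets of indices, and~\eqref{eq32} applies.
\end{proof}

Put $\calK=\Tot K^\bullet$. We give it the coproduct $EM\circ\Tot\Delta$, again denoted by $\Delta$. We also give it the product $\mult$ obtained by composing $AW$ with the shuffle product of $K$. The shuffle product of the bar constructions of two commuting subrings satisfies the Leibniz rule, so $\mult$ is a chain map by Lemma~\ref{l52}. By~\eqref{eq52}, $\calK$ is a cocommutative $dg$-bialgebra. Its part of complexity zero is $\Z$, so it has an antipode $\chi$, which is a chain map. We denote the counit by $\varepsilon$.

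Recall that $B$ consists of the $\partial$-cycles all of whose factors have complexity one. So $\calB\subset\calK$ is a $dg$-Hopf subalgebra. For $X=S^1$ its product is concatenation, since the two dual ring maps $A^{m+n}\to A^m\otimes A^n$ agree on the generators. By Lemma~\ref{l51} the inclusion $\calB\subset\calK$ is a quasi-isomorphism of complexes of free abelian groups, and hence a homotopy equivalence. We may thus compute $E^2(R)$, $E_2(R)$, and their primitives and indecomposables, from $\calK$.

The inclusion $sL\subset K$ in length one now defines the chain map
$$
h\colon\calL\to\calK .
$$
Its values are primitive at the chain level.

\subsection{The Dynkin operator}\label{ss53}
The convolution of two chain maps $f,g\colon\calK\to\calK$ is $f*g=\mult\circ(f\otimes g)\circ\Delta$. It is associative and respects chain homotopy, which we denote by $\simeq$. The {\it Dynkin operator} is
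$$
\theta=\chi*D .
$$
On a tensor algebra it is the bracketing of words from the Dynkin-Specht-Wever theorem~\cite{Reut}. For general graded bialgebras it was studied by Patras and Reutenauer~\cite{PR}. In positive complexity
\begin{equation}\label{eq53}
\theta=D+\mult\circ(\chi\otimes D)\circ\bar\Delta,
\end{equation}
where $\bar\Delta$ is the reduced coproduct. So $\theta$ agrees with $D$ on primitives, and also modulo products. In a commutative Hopf algebra the fact that $D$ is a derivation gives
\begin{equation}\label{eq54}
\theta(ab)=\theta(a)\varepsilon(b)+\varepsilon(a)\theta(b).
\end{equation}

\section{Proof of Theorem~\ref{t32}}\label{s6}

The theorem will follow from a statement about complexes over $\Z$.

\begin{proposition}\label{p61}
There is a chain map $\rho\colon\calK\to\calL$ such that $\rho h\simeq D$ and $h\rho\simeq\theta$.
\end{proposition}

It may help to think of $\calK$ as the distributions on a formal group with tangent space $\calL$, and of $\theta$, as is customary, as a logarithmic derivative. We will build the tangent bundle $\calT$, trivialize it by left translations, and read the Euler vector field in this trivialization.

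Put $T=K\otimes sL$. In the notation of~\eqref{eq51}, define
\begin{equation}\label{eq61}
\partial(c\otimes sy)=\partial c\otimes sy+\sum(-1)^{|c'|+|u|}\,c'\otimes s[u,y].
\end{equation}
Consider the maps
$$
\kappa=(1\otimes D\,\pr)\Delta\colon K\to T,\qquad
\lambda\colon T\to K,\qquad
\Delta\otimes1\colon T\to K\otimes T,
$$
where $\lambda(c\otimes sy)=c\cdot sy$. The maps $\partial$ and $\kappa$ take values in $T$ because $[P,L]\subset L$ and $D(P)\subset L$. Everything is natural in $I_+$.

\begin{lemma}\label{l62}
$T$ is a complex, these three maps are chain maps, and $\lambda\kappa=D$.
\end{lemma}

\begin{proof}
All groups are torsion free, so we may tensor with $\Q$. Let $\frg[\xi]=\frg\oplus\xi\frg$, where $\xi$ has degree zero and $\xi^2=0$. The $dg$-coalgebra $CE(\frg[\xi])$ is graded by the number of factors from $\xi\frg$. Its component of grade zero is $K\otimes\Q$. The rule $c\otimes sy\mapsto c\cdot s(\xi y)$ identifies $T\otimes\Q$ with the component of grade one. By formula~\eqref{eq51} for $\frg[\xi]$, the differential of this component is~\eqref{eq61}.

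The map $\Delta\otimes1$ is a component of the coproduct of $CE(\frg[\xi])$. Since $D$ is a derivation, $1+\xi D\colon\frg\to\frg[\xi]$ is a morphism of Lie algebras, and $\kappa$ is the grade one component of the induced chain map. The map $\lambda$ is a chain map by~\eqref{eq51} and~\eqref{eq61}. Finally $\lambda\kappa$ multiplies $sx_1\cdots sx_r$ by the sum of the complexities of the $x_t$.
\end{proof}

Put $\calT=\Tot T^\bullet$. We keep the letters $\kappa$ and $\lambda$ for the totalized maps. We also set
$$
\psi=EM\circ\Tot(\Delta\otimes1)\colon\calT\to\calK\otimes\calT,\qquad
\mu=AW\colon\calK\otimes\calL\to\calT .
$$
The first is a chain map by Lemma~\ref{l62}.

\begin{lemma}\label{l63}
The map $\mu$ is a chain map and a homotopy equivalence.
\end{lemma}

\begin{proof}
It would be a chain map if the sum in~\eqref{eq61} were omitted. On an element $Fc\otimes G(sy)$ this sum involves only brackets of the form $[Fu,Gy]$, and they vanish by Lemma~\ref{l52}. So $\mu$ is a chain map.

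Filter both sides by the length in $K$. The filtration is finite in each complexity. All inner differentials lower the length, so the associated graded map is the ordinary Alexander-Whitney map of cosimplicial graded groups. Hence $\mu$ is a quasi-isomorphism. Both complexes consist of free abelian groups, so it is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p61}]
Directly from the definitions,
\begin{equation}\label{eq62}
\kappa h(y)=\mu(1\otimes Dy)\quad(y\in\calL),\qquad\lambda\mu=\mult\circ(1\otimes h).
\end{equation}
We also have
\begin{equation}\label{eq63}
\psi\kappa=(1\otimes\kappa)\Delta,\qquad\psi\mu=(1\otimes\mu)(\Delta\otimes1).
\end{equation}
The first identity in~\eqref{eq63} follows from the coassociativity of $K$ and the naturality of $EM$. The second follows from the naturality of $AW$ and from~\eqref{eq52} with $M_1=M_2=K$, $M_3=\Z$, $M_4=sL$.

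Choose a homotopy inverse $\nu$ of $\mu$ and put
$$
\omega=(\varepsilon\otimes1)\nu\colon\calT\to\calL,\qquad\rho=\omega\kappa .
$$
Then $\omega\mu\simeq\varepsilon\otimes1$, and~\eqref{eq62} gives $\rho h\simeq D$.

Next let $\Phi=(1\otimes\omega)\psi\colon\calT\to\calK\otimes\calL$. By~\eqref{eq63},
$$
\Phi\mu=(1\otimes\omega\mu)(\Delta\otimes1)\simeq(1\otimes\varepsilon\otimes1)(\Delta\otimes1)=\id,
\qquad\Phi\kappa=(1\otimes\rho)\Delta .
$$
Since $\mu$ is a homotopy equivalence, we also have $\mu\Phi\simeq\id$. Therefore
$$
D=\lambda\kappa\simeq\lambda\mu\Phi\kappa=\mult\circ(1\otimes h\rho)\circ\Delta=\id*h\rho .
$$
Convolution on the left with the antipode gives $\theta\simeq h\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t32}]
The two homotopies survive dualization and tensoring with $R$.

(i) We get $\rho h=i\cdot\id$ and $h\rho=\theta$ in homology. The image of $h$ is primitive, and $\theta(z)=iz$ for primitive $z$ by~\eqref{eq53}.

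(ii) Since $h$ is primitive at the chain level, $h^\vee$ vanishes on products and factors through $QE_2(R)$. We have $h^\vee\rho^\vee=i\cdot\id$. By the dual of~\eqref{eq53}, $\rho^\vee h^\vee=\theta^\vee$ induces multiplication by $i$ on $QE_2(R)_i$.

(iii) Only the last assertion needs a proof. The map $\theta^\vee$ is the Dynkin operator of the commutative Hopf algebra $\calA$. By~\eqref{eq54} it factors through a chain map $\bar\calA/\bar\calA^2\to\bar\calA$. By~\eqref{eq53} the composite of this map with the projection to $\bar\calA/\bar\calA^2$ is $D$. So $(\bar\calA/\bar\calA^2)_i\otimes R$ is isomorphic to the image of the idempotent $\theta^\vee/i$ on $\calA_i\otimes R$. Its cohomology is the image of $\rho^\vee h^\vee$ on $E_2(R)_i$. Since $h^\vee$ is onto and $\rho^\vee$ is injective, this image is isomorphic to $\calE_2(R)_i$.
\end{proof}

\begin{remark}\label{r64}
In~\cite{LT} the cohomological statement is given in terms of primitives. This form also holds for $X=S^1$ over any field $k$ in which $i\neq0$. Indeed, $E^2(k)$ is then commutative~\cite{GV}. By~\eqref{eq53}, \eqref{eq54} and the identity $\theta=h\rho$, the map $\theta/i$ is inverse to $\Prim E^2(k)_i\to QE^2(k)_i$. Dualizing, we get $\Prim E_2(k)_i\cong QE_2(k)_i\cong\calE_2(k)_i$.
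\end{remark}

\part{Complexities divisible by the characteristic}

\section{Introduction}\label{s7}

From now on $X=S^1$. For a graded $R$-module $V$, let $\Sym V=\bigoplus_r(V^{\otimes r})_{\Sigma_r}$. The algebra $E^2(R)$ is graded commutative~\cite{GV}, so $h$ extends to a map of algebras
\begin{equation}\label{eq71}
\Sym\calE^2(R)\longrightarrow E^2(R).
\end{equation}
For an odd prime $p$ put $e_p=2p-3$ if $d$ is odd, and $e_p=p-2$ if $d$ is even.

\begin{theorem}\label{t71}
The following holds in all complexities.

(i) For any commutative ring $R$, the map~\eqref{eq71} is bijective on the lower line.

(ii) For a field of odd characteristic $p$, it is surjective in the heights $<e_p$ and bijective in the heights $<e_p-1$.
\end{theorem}

For odd $d$, assertion (i) is close to known results: see~\cite{Conant,BCKS} for the indecomposable chord diagrams, and~\cite{Lando,T-one} for the structure of their bialgebra. We need it for our map $h$, so we give a proof, which covers both parities. Some bound on the height is necessary in (ii), because of the Dyer-Lashof classes on the upper line found in~\cite{T-OS}.

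\begin{corollary}\label{c72}
Let $d$ be odd, let $k$ be a field and $i\geq1$. The graded spaces $\calE^2(k)_i$ and $\Prim E^2(k)_i$ are isomorphic if and only if the characteristic of $k$ does not divide $i$.
\end{corollary}

\section{The length filtration}\label{s8}

In this section and the next one, complexes are graded by height, and $M_{[e]}$ denotes the part of height $e$. Put
$$
\calP=\Tot sP^\bullet,\qquad M^r=\Tot\bigl((sP^\bullet)^{\otimes r}\bigr).
$$
The filtration of $\calK$ by length is multiplicative, and finite in each complexity. Its $r$-th quotient is $(M^r)^{\Sigma_r}$, with the differential $\delta$. We call the resulting spectral sequence the {\it length spectral sequence}. Let $\Nm=\sum_{\sigma\in\Sigma_r}\sigma$ be the norm. The product in $\calK$ of $x_1,\ldots,x_r\in\calP$ is
\begin{equation}\label{eq81}
x_1\cdots x_r=\Nm AW(x_1\otimes\ldots\otimes x_r).
\end{equation}

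\begin{lemma}\label{l81}
(i) The complex $M^r$ vanishes in negative heights.

(ii) The $\Z\Sigma_r$-modules $M^r_{[0]}$ and $M^r_{[1]}$ are free.

(iii) If $k$ is a field of characteristic $p$ and $e<2p-2$, then $M^r_{[e]}\otimes k$ is a projective $k\Sigma_r$-module.

(iv) The inclusion $\calL\subset\calP$ induces an isomorphism $H_0(\calL)\cong H_0(\calP)$.
\end{lemma}

\begin{proof}
The {\it support} $J$ of an element of $\Lambda$ is the set of indices occurring in it. If the element has complexity $w$, then $2\leq|J|\leq w+1$. The codegeneracy that forgets a point kills the elements whose support contains this point. It maps the other elements bijectively to the basis for the remaining points. So in cosimplicial degree $n$ the group $M^r$ has a basis of tensors $sv_1\otimes\ldots\otimes sv_r$, $v_t\in\Lambda$, whose supports $J_t$ cover $\{1,\ldots,n\}$. The height of such a tensor is
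$$
\sum_t\bigl(w_t+1-|J_t|\bigr)+\Bigl(\sum_t|J_t|-n\Bigr).
$$
Both terms are non-negative, which proves (i).

The group $\Sigma_r$ permutes this basis up to sign. If $q$ of the $v_t$ coincide, the second term is at least $2(q-1)$. So the stabilizer of $(v_1,\ldots,v_r)$ is trivial in the heights $0$ and $1$, and has order prime to $p$ in the heights $<2p-2$. This proves (ii) and (iii).

A basis element of $\calP$ that is not in $\calL$ has the form $s(b_\ell^2)$, and its height is at least the complexity of $b_\ell$. In the heights $\leq1$ the only possibility is $s(\alpha_{12}^2)$ with $d$ odd. It has height one, and it is a cycle by~\eqref{eq32}:
\begin{equation}\label{eq82}
\alpha_{23}^2-(\alpha_{13}+\alpha_{23})^2+(\alpha_{12}+\alpha_{13})^2-\alpha_{12}^2=[\alpha_{13},\alpha_{12}+\alpha_{32}]=0 .
\end{equation}
So $\calL_{[0]}=\calP_{[0]}$ and $\delta\calL_{[1]}=\delta\calP_{[1]}$, which proves (iv).
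\end{proof}

We write $H_*(\Sigma_r;M)$ for the hyperhomology of $\Sigma_r$ with coefficients in a complex $M$. The next proof moves one tree through another. A similar sliding is used in~\cite{Conant}.

\begin{lemma}\label{l82}
Every class in $H_1\bigl((M^r)^{\Sigma_r}\bigr)$ has a representative which is a cycle of $\calK$.
\end{lemma}

\begin{proof}
Write $M=M^r$. Call an element of $M$ {\it commuting} if it is killed by each of the $\binom r2$ maps that bracket two of the tensor factors. For such an element $x$ we have $\partial\Nm x=0$, by the formula for the Chevalley-Eilenberg differential.

Let $V\subset M_{[0]}$ be the image of $(\calP_{[0]})^{\otimes r}$ under $AW$. Define a $\Sigma_r$-subcomplex $W\subset M$, concentrated in the heights $0$ and $1$, by
$$
W_{[0]}=\sum_{\sigma\in\Sigma_r}\sigma V,\qquad
W_{[1]}=\{x\in M_{[1]}\mid x\text{ is commuting and }\delta x\in W_{[0]}\}.
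$$
By Lemma~\ref{l52}, the quasi-isomorphism $AW\colon\calP^{\otimes r}\to M$ takes values in $W$ in the heights $0$ and $1$. In particular $H_1(W)\to H_1(M)$ is onto.

We claim that $H_0(W)\to H_0(M)$ is bijective. It is enough to show that $H_0(\calP^{\otimes r})\to H_0(W)$ is onto, that is, $W_{[0]}=V+\delta W_{[1]}$. Let $x,y\in\calP_{[0]}$ have cosimplicial degrees $m$ and $n$. They are cycles by Lemma~\ref{l81}(i). For $1\leq a\leq m$, let $c_a$ be the iterated coface that replaces the point $a$ by the cluster $a,\ldots,a+n-1$. Let $e_a$ be the iterated coface that puts the points $1,\ldots,n$ on this cluster. Consider Gerstenhaber's circle product
$$
x\circ y=\sum_{a=1}^m\pm\,c_a(x)\otimes e_a(y).
$$
This is the circle product of $x\otimes1$ and $1\otimes y$ in the multiplicative operad of graded groups $K^\bullet\otimes K^\bullet$, whose compositions are $u\circ_av=c_a(u)\cdot e_a(v)$. The homotopy formula of~\cite{GV} therefore gives
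$$
\delta(x\circ y)=\pm AW(x\otimes y)\pm\tau AW(y\otimes x).
$$
Forgetting a point of the cluster kills $e_a(y)$, and forgetting any other point kills $c_a(x)$. So $x\circ y$ is normalized and lies in $M^2_{[1]}$. It is commuting by~\eqref{eq32}. Its $AW$-products, on the left and on the right, with further elements of $\calP_{[0]}$ are commuting by Lemma~\ref{l52}. Hence every adjacent transposition maps $V$ into $V+\delta W_{[1]}$. The latter group is thus $\Sigma_r$-stable, and the claim follows.

The cone of $W\to M$ has therefore no homology in the heights $\leq1$. So the first of the maps
$$
H_1(\Sigma_r;W)\longrightarrow H_1(\Sigma_r;M)\longrightarrow H_1(M_{\Sigma_r})\xrightarrow{\;\Nm\;}H_1(M^{\Sigma_r})
$$
is onto. By Lemma~\ref{l81}(ii) the second map is bijective. By the same lemma the norm is bijective in the heights $0$ and $1$, so the third map is onto. The composite factors through $H_1(W_{\Sigma_r})$. Thus every class is represented by a $\delta$-cycle $\Nm x$ with $x$ commuting, and this is also a $\partial$-cycle.
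\end{proof}

\section{Proofs of Theorem~\ref{t71} and Corollary~\ref{c72}}\label{s9}

\begin{proof}[Proof of Theorem~\ref{t71}]
(i) The lowest homology group and the functor $\Sym$ commute with change of rings, so we may take $R=\Z$. By Lemma~\ref{l81}(ii), the equivariant quasi-isomorphism $EM\colon M^r\to\calP^{\otimes r}$, and Lemma~\ref{l81}(iv),
$$
H_0\bigl((M^r)^{\Sigma_r}\bigr)\cong H_0(M^r)_{\Sigma_r}\cong\Sym^rH_0(\calL).
$$
By~\eqref{eq81} and the identity $EM\circ AW=\id$, the inverse of this isomorphism is induced by the product of $\calK$. By Lemma~\ref{l82}, no differential of the length spectral sequence reaches height zero. So on the lower line~\eqref{eq71} is an isomorphism on the associated graded groups, and hence an isomorphism.

(ii) Let $k$ be the field, and put $\calE=\calE^2(k)$. Since $p$ is odd, $\calP\otimes k=\calL\otimes k$ by Lemma~\ref{l31}. For the same reason, taking invariants of the signed permutation module $M^r$ commutes with tensoring by $k$. For $e<2p-3$, Lemma~\ref{l81}(iii) and the map $EM$ give
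$$
H_e\bigl((M^r\otimes k)^{\Sigma_r}\bigr)\cong H_e(\Sigma_r;M^r\otimes k)\cong\bigoplus_{q\geq0}H_q\bigl(\Sigma_r;(\calE^{\otimes r})_{[e-q]}\bigr).
$$
In the second step we used that, over a field, $\calL\otimes k$ is homotopy equivalent to its homology.

We claim that for $e<e_p$ only $q=0$ contributes. Choose a homogeneous basis of $\calE$. Then $\calE^{\otimes r}$ is a sum of modules indexed by the monomials $\prod x_t^{r_t}$. Each of them is induced from the character $\bigotimes\sgn^{|x_t|}$ of $\prod\Sigma_{r_t}$, where $|x_t|$ is the total degree. By Shapiro's lemma and the K\"unneth formula, a contribution with $q>0$ requires
$$
H_{q'}(\Sigma_{r_t};k\otimes\sgn^{|x_t|})\neq0\qquad\text{for some $t$ and some }0<q'\leq q .
$$
This forces $r_t\geq p$. It also forces $q'\geq2p-3$ if $|x_t|$ is even, and $q'\geq p-2$ if $|x_t|$ is odd. These classical bounds can be read off from the Dyer-Lashof description of the homology of extended powers of spheres~\cite[Part~I, \S4]{CLM}. For even $d$ the claim follows. For odd $d$ the height has the parity of the total degree, so an odd $x_t$ has height at least one. Its contribution then has height at least $p+(p-2)>e_p$, and the claim follows again.

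So in the heights $<e_p$ the first page of the length spectral sequence is $\Sym\calE$. By~\eqref{eq81} it is spanned there by products of cycles from $\calL\otimes k$, which are cycles of $\calK\otimes k$. Hence~\eqref{eq71} is onto in these heights, and all differentials starting from them vanish. Every differential lowers the height by one, so nothing is hit in the heights $<e_p-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c72}]
If the characteristic does not divide $i$, apply Theorem~\ref{t32}. Suppose that it is a prime $p$ dividing $i$. Let $n_w$ be the dimension of the lower line of $\calE^2(k)_w$. By Theorem~\ref{t71}(i), the lower line of $E^2(k)$ is a polynomial Hopf algebra on primitive generators of even degree, $n_w$ of them in complexity $w$. Its primitives have a basis formed by the $p^a$-th powers of the generators, $a\geq0$. So the lower line of $\Prim E^2(k)_i$ has dimension
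$$
\sum_{a\geq0,\;p^a\mid i}n_{i/p^a}\;\geq\;n_i+n_{i/p}.
$$
By the universal coefficient theorem and Theorem~\ref{t32}, $n_w$ is at least the dimension of the space of rational primitive chord diagrams with $w$ chords. This space is non-zero for every $w\geq1$, by~\cite{CDL}. So $n_{i/p}>0$, and the two graded spaces differ in degree $(d-3)i$.
\end{proof}

We conclude with two examples. For even $d$ the lower line of $\calE^2(\Q)$ has a non-zero class of complexity $2$ and of even degree $2d-6$, see~\cite{LT}. The preceding argument then shows that, in any characteristic $p>0$, the isomorphism fails in all the complexities $2p^a$, $a\geq1$.

The kernel of $h$ can be non-zero as well. Let $d$ be odd and different from $3$, $5$, $9$. By Adams' theorem on the Hopf invariant~\cite{Adams}, the part of $L$ on two points and of complexity $2$ is generated by $[\alpha_{12},\alpha_{12}]=2\alpha_{12}^2$. By~\eqref{eq82} it gives a cycle of $\calL$. Its class in $\calE^2(\F_2)_2$ is non-zero, because $L$ vanishes on one point. Its image in $\calK$ is $2s(\alpha_{12}^2)$, so $h$ kills this class.

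For $p$ dividing $i$ and heights beyond those of Theorem~\ref{t71}, we have not determined the kernel and the cokernel of $h$. In particular, we do not know whether the exponent $i$ in Theorem~\ref{t32} can be replaced by the product of its prime factors.

\end{document}
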